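# The stochastic Burgers limit of weakly asymmetric gradient systems from a single estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Jara and Sethuraman studied the density fluctuations of a general class of gradient particle systems on $\mathbb Z$ with asymmetry $n^{-\gamma}$. They showed that for $\gamma=1/2$ every limit point is an energy solution of the stochastic Burgers equation, and that for weaker asymmetry the limit is an Ornstein–Uhlenbeck process. We give a shorter proof in the same generality. The whole drift of the field is compared, in one resolvent norm, with a fixed quadratic functional of the field. This static estimate closes the equation uniformly in time, and both tightness and the martingale problem are read off from the closed equation.

## 1. Introduction

The fluctuations of a one-dimensional conservative system with a weak drift are expected to be governed by the stochastic Burgers equation
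$$
\partial_t\mathcal Y=D\Delta \mathcal Y-\kappa\nabla \mathcal Y^2+\sigma\nabla\dot{\mathcal W},
\tag{1.1}
$$
the gradient of the KPZ equation. Bertini and Giacomin [BG] proved this for simple exclusion, using a microscopic Cole–Hopf transform. For systems without such a transform, Gonçalves and Jara [GJ] introduced a martingale formulation of (1.1), whose solutions are called energy solutions. Gonçalves, Jara and Sethuraman [GJS] derived it for an abstract class of gradient dynamics. They allow unbounded occupation numbers, nonproduct invariant measures and initial laws of bounded entropy. Uniqueness of stationary energy solutions was later proved by Gubinelli and Perkowski [GP].

The proof in [GJS] splits the field into a martingale, a diffusive term, a nonlinear term and a correction due to the moving frame. It establishes Boltzmann–Gibbs principles of first and second order through four replacement lemmas. It then proves tightness term by term, using an exponential martingale and the Kolmogorov–Centsov criterion, and identifies the joint limit of six processes.

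Later work based on a spectral gap follows this scheme [DGP, BFS, Ga]. Arguments without a spectral gap are given in [GJSi, JM, GRS], and the one in [JM] is particularly short. They concern polynomial currents and product or nearly product measures, so they do not cover the theorem of [GJS].

Our approach is to estimate the drift as a whole, before integrating in time. For a test function $H$, let $\Gamma^\varepsilon_H$ be the drift of (1.1) with the square smoothed at scale $\varepsilon$. We show that the microscopic drift is close to $\Gamma_H^\varepsilon(\mathcal Y^n)$ in a resolvent norm. The maximal Kipnis–Varadhan inequality then gives
$$
\mathcal Y^n_t(H)=\mathcal Y^n_0(H)+\int_0^t\Gamma^\varepsilon_H(\mathcal Y^n_s)\,ds+M^n_t+\mathcal R^{n,\varepsilon}_t ,
\tag{1.2}
$$
where $M^n$ is a martingale and $\sup_t|\mathcal R_t^{n,\varepsilon}|$ vanishes as $n\to\infty$ and then $\varepsilon\to0$. This removes three parts of the earlier proof.

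First, tightness needs no estimate of its own. For fixed $\varepsilon$, the integral in (1.2) is equicontinuous by the Cauchy–Schwarz inequality, and $M^n$ converges by the martingale central limit theorem. There are no moment bounds on increments and no optimization of block sizes. Only the field itself has to be shown tight.

Second, no first-order Boltzmann–Gibbs principle is needed. After its linear part is subtracted, the diffusive term has the same form as the nonlinear term, with an extra factor $n^{-1/2}$.

Third, in a static estimate the moving frame is just a translation of the test function. It need not be rounded to the lattice, and the corresponding correction process disappears.

One idea of the earlier proof is kept: the comparison of conditional expectations on boxes whose sizes differ by a factor two [SX, G, GJ, GJS]. It is used once, in the short induction of Lemma 4.1, and we claim no novelty for it. The maximal inequality is also classical [CLO, KLO], and a resolvent form of the Kipnis–Varadhan bound appears in [A]. Using the maximal inequality for tightness is familiar from linear fluctuation theory [CLO]; see also [GZ]. The contribution here is the reduction of the Burgers limit to (1.2). No lemma of [GJS] is assumed.

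Section 2 contains the assumptions and results. Section 3 derives the results from the static estimate, which is proved in Section 4. Section 5 supplies an identity for the degenerate case in which the nonlinear coefficient vanishes.

## 2. Framework and results

### 2.1. Notation and assumptions

We recall the framework of [GJS, Section 2.1]. Configurations $\eta$ belong to $\mathbb N_0^{\mathbb Z}$ or $\{0,1\}^{\mathbb Z}$. Let $\tau_x$ be the shift and $\Lambda_\ell=\{-\ell,\dots,\ell\}$. Let $\eta^{x,y}$ be the result of moving one particle from $x$ to $y$, and put $\nabla_{x,y}\phi(\eta)=\phi(\eta^{x,y})-\phi(\eta)$.

A measure $\nu=\nu_\rho$ is fixed, with expectation $E$ and norms $\|\cdot\|_p$. We write $|h|_p$ for the norm of $\ell^p(\mathbb Z)$, and set
$$
\bar\eta(x)=\eta(x)-\rho,\qquad \bar\eta^{(\ell)}=\frac1{2\ell+1}\sum_{x\in\Lambda_\ell}\bar\eta(x),\qquad Y^n(G)=\frac1{\sqrt n}\sum_xG(x/n)\bar\eta(x).
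$$

*Dynamics.* The rates $b_x^{R,n}$, $b_x^{L,n}$ and the functions $c^n_x$ are the shifts by $x$ of nonnegative functions depending only on the sites in $\Lambda_R$. Put $b^n=b_0^{R,n}+b_0^{L,n}$ and $c^n=c_0^n$.

**(R1)** We have $b^n\le C\sum_{y\in\Lambda_R}\eta(y)$ and $b_x^{R,n}-b_x^{L,n}=c^n_x-c^n_{x+1}$. The rates and $c^n$ converge pointwise. The limits of $b^n$ and $c^n$ are denoted $b$ and $c$.

**(R2)** Detailed balance holds: $E[b_x^{L,n}u(\eta)]=E[b_x^{R,n}u(\eta^{x,x+1})]$ for all $u\ge0$.

**(M)** Let $p_n=1-q_n=\frac12+\frac a{2n^\gamma}$. For every $a\in\mathbb R$ and large $n$, the particle system $\eta^n_t$ has a strongly continuous semigroup on $L^2(\nu)$. Its generator is given, on a core $\mathscr D$ of local functions common to all $a$, by
$$
L_n\phi=n^2\sum_x\big(p_nb_x^{R,n}\nabla_{x,x+1}\phi+q_nb_x^{L,n}\nabla_{x+1,x}\phi\big).
$$

Sum the gradient identity over $0\le x\le 2R$ and evaluate it at a configuration that is empty outside $\Lambda_R$. This shows that $c^n\le C(1+\sum_{y\in\Lambda_R}\eta(y))$ as well.

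*Invariant measure.*

**(IM1)** The measure $\nu$ is translation invariant. The variable $\eta(0)$ has mean $\rho$ and small exponential moments. For local $f,g\in L^2(\nu)$, $\operatorname{Cov}(f,\tau_xg)\to0$ as $|x|\to\infty$.

**(IM2)** We have $\|\sum_{x=1}^m\bar\eta(x)\|_8\le C\sqrt m$. For piecewise smooth $G$ of compact support, $Y^n(G)$ converges in law under $\nu$ to a centered Gaussian variable of variance at most $C\|G\|_{L^2}^2$.

As usual, (R1), (R2) and (IM1) imply that $\nu$ is invariant and that $L_n^*$ is the generator with parameter $-a$. Thus $S_n=(L_n+L_n^*)/2$ is the generator with $a=0$, and
$$
E[\phi(-S_n\phi)]=n^2D(\phi),\qquad D(\phi)=\frac12\sum_xE\big[b_x^{R,n}(\nabla_{x,x+1}\phi)^2\big].
$$

**(D1)** For small $\lambda$, multiply the conditional laws of $\nu$ in $\Lambda_\ell$ by $\exp(\lambda\sum_{x\in\Lambda_\ell}\eta(x))$ and normalize. These are the conditional laws of a translation-invariant measure, to which they converge as $\ell\to\infty$ whatever the boundary condition. Its density is strictly increasing in $\lambda$. We call it $\nu_z$ when $\lambda=\lambda(z)$ produces density $z$.

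**(D2)** For local $f\in L^2(\nu)$, the function $\varphi_f(z)=E_{\nu_z}[f]$ has two derivatives at $\rho$, obtained by differentiating the tilt. In particular,
$$
\varphi_f'(\rho)=\lambda'(\rho)\sum_x\operatorname{Cov}(f,\eta(x)).
\tag{2.1}
$$
For functions with a given support, both derivatives are bounded by $C\|f\|_2$ and are continuous under pointwise convergence dominated in $L^2(\nu)$.

When no argument is shown, $\varphi_f,\varphi'_f,\varphi''_f$ are evaluated at $\rho$.

*Spectral gap and equivalence of ensembles.* Let $\mathcal F_\ell$ be generated by $\bar\eta^{(\ell)}$ and the configuration outside $\Lambda_\ell$, and put $f_\ell=E[f\mid\mathcal F_\ell]$. These $\sigma$-fields decrease with $\ell$, and $f_0=f$.

**(G)** For $\ell\ge1$, the $\mathcal F_\ell$-measurable inverse spectral gap $W_\ell$ satisfies $E[W_\ell^2]\le C\ell^4$, uniformly in $n$. Thus
$$
\operatorname{Var}(\phi\mid\mathcal F_\ell)\le \frac{W_\ell}2\sum_{x,x+1\in\Lambda_\ell}E\big[b_x^{R,n}(\nabla_{x,x+1}\phi)^2\mid\mathcal F_\ell\big].
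$$

**(EE)** There is $\alpha_0>0$ with the following property. If $f\in L^5(\nu)$ is supported in $\Lambda_{\ell_0}$ and $\varphi_f=\varphi'_f=0$, then for $\ell\ge\ell_0$,
$$
\Big\|f_\ell-\frac{\varphi_f''}2\Big((\bar\eta^{(\ell)})^2-E\big[(\bar\eta^{(\ell)})^2\big]\Big)\Big\|_4\le \frac{C(\ell_0)\|f\|_5}{\ell^{1+\alpha_0/2}}.
$$

The first-order version of (EE), also assumed in [GJS], is not needed.

*Initial conditions.*

**(BE)** The initial laws $\mu^n$ have relative entropy with respect to $\nu$ bounded by a constant $C_0$.

**(CLT)** Under $\mu^n$, the field $Y^n$ converges in law, on compactly supported test functions, to a Gaussian field $\bar{\mathcal Y}_0$.

For the path laws, the entropy inequality gives
$$
\mathbb P_{\mu^n}(A)\le\frac{\log2+C_0}{\log(1+1/\mathbb P_\nu(A))}.
\tag{2.2}
$$
So events of small $\mathbb P_\nu$-probability have small $\mathbb P_{\mu^n}$-probability, uniformly in $n$.

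### 2.2. Results

Fix $T>0$ and $\gamma\ge1/2$. Let $\mathbb S$ be the Schwartz space and $\mathbb S'$ its strong dual. For $H\in\mathbb S$, the fluctuation field in the moving frame is
$$
\mathcal Y^n_t(H)=Y^n(H_t)(\eta^n_t),\qquad H_t=H(\cdot-v_nt),\qquad v_n=\tfrac a2\varphi'_{b^n}n^{1-\gamma}.
$$
Tightness and convergence in the uniform topology mean tightness and convergence in $D([0,T],\mathbb S')$ with continuous limit points.

Let $\iota_\varepsilon=(2\varepsilon)^{-1}1_{[-\varepsilon,\varepsilon]}$ for $0<\varepsilon\le1$. A *smoothing family* consists of smooth, compactly supported $G_\varepsilon\ge0$ such that $\|G_\varepsilon\|^2_{L^2}\le\varepsilon^{-1}$ and
$$
\omega_\varepsilon:=\varepsilon^{1/2}+\varepsilon^{-1/2}\|G_\varepsilon-\iota_\varepsilon\|_{L^2}\longrightarrow0\qquad(\varepsilon\to0).
$$
For $\pi\in\mathbb S'$ and an $\mathbb S'$-valued process $\mathcal Y$, set
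$$
Q^\varepsilon_H(\pi)=\int H'(y)\,\pi\big(G_\varepsilon(\cdot-y)\big)^2dy,\qquad \mathcal A^\varepsilon_{s,t}(H)=\int_s^tQ_H^\varepsilon(\mathcal Y_u)\,du .
$$
Put $\kappa=a\varphi_b''/4$ if $\gamma=1/2$, and $\kappa=0$ if $\gamma>1/2$. A continuous process $\mathcal Y$ is a *probability energy solution* if the following hold for all $H\in\mathbb S$.

(i) $\mathcal Y_0$ has the law of $\bar{\mathcal Y}_0$.

(ii) As $\varepsilon\to0$, $\mathcal A^\varepsilon_{s,t}(H)$ converges in probability to a limit $\mathcal A_{s,t}(H)$ that does not depend on the smoothing family.

(iii) The process
$$
\mathcal M_t(H)=\mathcal Y_t(H)-\mathcal Y_0(H)-\frac{\varphi_c'}2\int_0^t\mathcal Y_s(H'')\,ds-\kappa\,\mathcal A_{0,t}(H)
$$
is a continuous martingale with quadratic variation $\frac12\varphi_b\|H'\|_{L^2}^2\,t$.

It is an *$L^2$ energy solution* if the convergence in (ii) holds in $L^2$. The limits $\mathcal A$ and $\mathcal M$ have $\mathbb S'$-valued versions by nuclearity [W], so we may work with one $H$ at a time.

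The next two statements are Theorems 2.2 and 2.3 of [GJS].

**Theorem 2.1 (Crossover fluctuations).** *Let $\gamma>1/2$. Under $\mathbb P_{\mu^n}$, the field $\mathcal Y^n$ converges in the uniform topology to the Ornstein–Uhlenbeck process*
$$
\partial_t\mathcal Y=\tfrac12\varphi_c'\Delta\mathcal Y+\sqrt{\varphi_b/2}\;\nabla\dot{\mathcal W},\qquad \mathcal Y_0=\bar{\mathcal Y}_0 .
$$

**Theorem 2.2 (KPZ fluctuations).** *Let $\gamma=1/2$. Under $\mathbb P_{\mu^n}$, the sequence $\mathcal Y^n$ is tight in the uniform topology, and every limit point is a probability energy solution. If $\mu^n=\nu$ for all $n$, every limit point is an $L^2$ energy solution.*

**Remark 2.3.**

1. The definition in [GJS] prints the coefficient in (iii) as $a\varphi_b''/2$. Propositions 3.5 and 3.6 of that paper obtain $a\varphi_b''/4$, which is the correct value.
2. The proof gives (ii) uniformly in $s$ and $t$. It also gives (ii) when $a\varphi''_b=0$, where convergence of $\kappa\mathcal A^\varepsilon$ alone would say nothing.
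3. Checking the assumptions for particular models is a separate matter, treated in Sections 2.3–2.5 and 5 of [GJS]. We do not revisit it.

## 3. Proofs of the main results

Fix $H\in\mathbb S$. Constants $C$ may depend on $H$, $T$ and the model, but not on $n$, $\varepsilon$ or the smoothing family.

### 3.1. Associated martingales

We first record that, for $G\in\mathbb S$ and $y\in\mathbb R$,
$$
\|Y^n(G(\cdot-y))\|_8\le C\int(1+|u|)^{1/2}|G'(u)|\,du.
\tag{3.1}
$$
Indeed, define $Z_m$ by $Z_0=0$ and $Z_m-Z_{m-1}=\bar\eta(m)$. Summation by parts gives
$$
Y^n(G(\cdot-y))=-n^{-1/2}\int G'(u)\big(Z_{\lfloor n(y+u)\rfloor}-Z_{\lfloor ny\rfloor}\big)du,
$$
and (IM2) applies.

Let $\nabla^nH(u)=n[H(u+1/n)-H(u)]$ and $\Delta^nH(u)=n[\nabla^nH(u)-\nabla^nH(u-1/n)]$. For a local function $g$, put
$$
V_g=g-\varphi_g-\varphi_g'\,\bar\eta(0).
$$
Then $\varphi_{V_g}=\varphi'_{V_g}=0$ and $\varphi''_{V_g}=\varphi_g''$. The functions $V_{b^n}$ and $V_{c^n}$ have a common support and are bounded in $L^5(\nu)$.

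The current across the bond $(x,x+1)$ is $n^2[\frac12(c^n_x-c^n_{x+1})+\frac a{2n^\gamma}\tau_xb^n]$. Sum by parts, and use that discrete derivatives sum to zero. The drift $F^n_s:=(\partial_s+L_n)Y^n(H_s)$ is then
$$
\begin{aligned}
F^n_s={}&Y^n\Big(\tfrac12\varphi'_{c^n}\Delta^nH_s+v_n(\nabla^nH_s-H_s')\Big)\\
&+\frac1{2\sqrt n}\sum_x\Delta^nH_s(x/n)\,\tau_xV_{c^n}+\frac a2n^{1/2-\gamma}\sum_x\nabla^nH_s(x/n)\,\tau_xV_{b^n}.
\end{aligned}
\tag{3.2}
$$
By Dynkin's formula,
$$
M^n_t=\mathcal Y^n_t(H)-\mathcal Y^n_0(H)-\int_0^tF^n_s(\eta^n_s)\,ds
$$
is a $\mathbb P_\nu$-martingale. Its jumps are at most $n^{-3/2}\sup|H'|$, and
$$
\langle M^n\rangle_t=\int_0^t\frac1n\sum_x\big(\nabla^nH_s(x/n)\big)^2\big(p_nb_x^{R,n}+q_nb_x^{L,n}\big)(\eta^n_s)\,ds.
$$
Let $B$ be a Brownian motion with variance $\frac12\varphi_b\|H'\|_{L^2}^2$ per unit time.

**Lemma 3.1.** *Fix $s\in[0,T)$. Let $\mathbb Q_n$ be probability laws whose densities with respect to $\mathbb P_\nu$ depend only on the path up to time $s$. Suppose that $\mathbb P_\nu(A_n)\to0$ implies $\mathbb Q_n(A_n)\to0$. Then, under $\mathbb Q_n$, $M^n_{s+\cdot}-M^n_s$ converges in law to $B$.*

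*Proof.* We have $p_nb_0^{R,n}+q_nb_0^{L,n}\to b/2$ in $L^2(\nu)$, and $\operatorname{Cov}(b,\tau_xb)\to0$. So the integrand of $\langle M^n\rangle$ converges in $L^2(\mathbb P_\nu)$ to $\frac12\varphi_b\|H'\|^2_{L^2}$, uniformly in time. Hence $\langle M^n\rangle_t\to\langle B\rangle_t$ in probability under $\mathbb P_\nu$, and therefore under $\mathbb Q_n$.

The change of measure does not affect the conditional law of the future given the path up to $s$. The increments after $s$ thus remain a local martingale with the same bracket.

Now apply the martingale central limit theorem [EK, Theorem 7.1.4]. It states that local martingales starting at zero converge in law to $B$ if their jumps are bounded by constants tending to zero and their brackets are continuous and converge in probability to $\langle B\rangle$. ∎

### 3.2. A static Boltzmann–Gibbs principle

For $r\in L^2(\nu)$, define the resolvent norm
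$$
\|r\|_{-1}=\sup\big\{E[r\phi]:\ \phi\in\mathscr D,\ T^{-1}\|\phi\|_2^2+n^2D(\phi)\le1\big\}.
$$
Note that $\|r\|_{-1}\le\sqrt T\|r\|_2$. The next two statements are proved in Section 4.

**Lemma 3.2 (Maximal inequality).** *If $s\mapsto r_s$ is continuous from $[0,T]$ to $L^2(\nu)$, then*
$$
\Big\|\sup_{t\le T}\Big|\int_0^tr_s(\eta^n_s)\,ds\Big|\,\Big\|_{L^2(\mathbb P_\nu)}\le5\sqrt T\,\sup_{s\le T}\|r_s\|_{-1}.
$$

**Theorem 3.3 (Static Boltzmann–Gibbs principle).** *Let $f^n$ be local functions with a common support, bounded in $L^5(\nu)$, with $\varphi_{f^n}=\varphi'_{f^n}=0$.*

*(a) For $h\in\ell^1(\mathbb Z)$,*
$$
\Big\|\sum_xh(x)\tau_xf^n\Big\|_{-1}\le C\big(n^{-1/2}|h|_2+n^{-1}|h|_1\big).
$$

*(b) If $\varphi''_{f^n}\to\beta$, then*
$$
\limsup_{n\to\infty}\,\sup_{s\le T}\Big\|\sum_x\nabla^nH_s(x/n)\,\tau_xf^n-\frac\beta2Q^\varepsilon_{H_s}(Y^n)\Big\|_{-1}\le C\omega_\varepsilon .
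$$

Put $\Gamma_H^\varepsilon(\pi)=\frac12\varphi_c'\,\pi(H'')+\kappa Q^\varepsilon_H(\pi)$. A change of variables gives
$$
Q^\varepsilon_{H_s}(Y^n)(\eta^n_s)=Q^\varepsilon_H(\mathcal Y^n_s),
$$
and the same identity holds for $\Gamma^\varepsilon$. Define $\mathcal R^{n,\varepsilon}$ by (1.2).

**Proposition 3.4.** *We have*
$$
\limsup_{n\to\infty}\Big\|\sup_{t\le T}|\mathcal R^{n,\varepsilon}_t|\Big\|_{L^2(\mathbb P_\nu)}\le C\omega_\varepsilon.
$$

*Proof.* The remainder is the time integral of $r_s=F^n_s-\Gamma^\varepsilon_{H_s}(Y^n)$, which is continuous in $s$ with values in $L^2(\nu)$. By Lemma 3.2 it suffices to bound $\|r_s\|_{-1}$. Consider the three terms of (3.2).

Since $v_n=O(n^{1/2})$,
$$
\tfrac12\varphi'_{c^n}\Delta^nH+v_n(\nabla^nH-H')\longrightarrow\tfrac12\varphi_c'H''\quad\text{in }\mathbb S.
$$
By (3.1), the first term therefore equals $\frac12\varphi_c'Y^n(H_s'')+o(1)$ in $L^2(\nu)$, uniformly in $s$.

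In the other two terms, the weights $h(x)=\Delta^nH_s(x/n)$ and $h(x)=\nabla^nH_s(x/n)$ satisfy $|h|_1+|h|_2^2\le Cn$. By Theorem 3.3(a), the second term is $O(n^{-1/2})$ in $\|\cdot\|_{-1}$, and the third is $O(n^{1/2-\gamma})$. This proves the claim for $\gamma>1/2$.

For $\gamma=1/2$, apply Theorem 3.3(b) with $f^n=V_{b^n}$ and $\beta=\varphi_b''$. The third term is then within $C\omega_\varepsilon+o(1)$ of $\kappa Q^\varepsilon_{H_s}(Y^n)$. ∎

### 3.3. Tightness

**Proposition 3.5.** *Under $\mathbb P_{\mu^n}$, the sequence $\mathcal Y^n$ is tight in the uniform topology.*

*Proof.* Let $w_\delta$ denote the modulus of continuity on $[0,T]$. By Mitoma's theorem [M], it suffices to prove two things for each $H$:

- $\mathcal Y_0^n(H)$ is tight;
- $w_\delta(\mathcal Y^n(H))\to0$ in probability as $n\to\infty$ and then $\delta\to0$.

By (2.2) we may check both under $\mathbb P_\nu$. The first follows from (3.1). For the second, (1.2) gives
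$$
w_\delta(\mathcal Y^n(H))\le\delta^{1/2}\Big(\int_0^T\Gamma_H^\varepsilon(\mathcal Y^n_s)^2ds\Big)^{1/2}+w_\delta(M^n)+2\sup_{t\le T}|\mathcal R_t^{n,\varepsilon}|.
$$
For fixed $\varepsilon$, the integral has bounded mean by (3.1) and stationarity. Also $M^n$ converges to $B$ by Lemma 3.1. So the first two terms vanish in the stated limit. The last is made small by choosing $\varepsilon$ small, by Proposition 3.4. ∎

### 3.4. Identification of limit points: proofs of Theorems 2.1 and 2.2

Let $\mathcal Y^n$ converge in law to $\mathcal Y$ along a subsequence, under $\mathbb P_{\mu^n}$. Condition (i) follows from (CLT).

The set $\mathscr B=\{|H'(y)|^{1/4}G_\varepsilon(\cdot-y):y\in\mathbb R\}$ is bounded in $\mathbb S$, and
$$
|Q_H^\varepsilon(\pi)-Q_H^\varepsilon(\tilde\pi)|\le \sup_{\mathscr B}|\pi-\tilde\pi|\;\sup_{\mathscr B}|\pi+\tilde\pi|\int|H'(y)|^{1/2}dy.
$$
So $Q_H^\varepsilon$ is continuous on $\mathbb S'$. The continuous mapping theorem therefore applies to its time integrals.

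*Step 1: the energy condition.* Choose $f^n$ as in Theorem 3.3(b), with $\beta\ne0$. If $\varphi_b''\neq0$, take $f^n=V_{b^n}$. Otherwise take the fixed function of Lemma 5.1.

Apply the theorem to two smoothing families, the second marked by a tilde, and subtract. Lemma 3.2 yields
$$
\limsup_{n\to\infty}\Big\|\sup_{t\le T}\Big|\int_0^t\big(Q_H^\varepsilon-\widetilde Q_H^{\varepsilon'}\big)(\mathcal Y^n_s)\,ds\Big|\,\Big\|_{L^2(\mathbb P_\nu)}\le C(\omega_\varepsilon+\widetilde\omega_{\varepsilon'}).
\tag{3.3}
$$
By Chebyshev's inequality, (2.2) and the portmanteau theorem,
$$
\sup_{t\le T}\big|\mathcal A_{0,t}^\varepsilon(H)-\widetilde{\mathcal A}_{0,t}^{\varepsilon'}(H)\big|\longrightarrow0
$$
in probability as $\varepsilon,\varepsilon'\to0$. This gives (ii), uniformly in time, with a continuous limit.

If $\mu^n=\nu$, Fatou's lemma carries the bound (3.3) itself to the limit. The convergence then holds in $L^2$. Each $\mathcal A^\varepsilon_{0,t}(H)$ is square integrable by (3.1) and Fatou's lemma.

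*Step 2: the martingale.* Define $\mathcal M(H)$ by the formula in (iii). By (1.2),
$$
M^n_t+\mathcal R_t^{n,\varepsilon}=\mathcal Y^n_t(H)-\mathcal Y^n_0(H)-\int_0^t\Gamma^\varepsilon_H(\mathcal Y^n_s)\,ds .
$$
As $n\to\infty$, the right side converges in law to the same functional of $\mathcal Y$. By Step 1, that functional tends to $\mathcal M(H)$ as $\varepsilon\to0$. The remainder is negligible by Proposition 3.4 and (2.2). Hence $M^n$ converges in law to $\mathcal M(H)$, jointly with any finite collection of variables $\mathcal Y^n_{s_i}(H^{(i)})$.

Fix $s$, and let $\Phi\ge1$ be a bounded continuous function of such a collection, with all $s_i\le s$. Apply Lemma 3.1 to
$$
\mathbb Q_n=\frac{\Phi(\mathcal Y^n)}{\mathbb E_{\mu^n}[\Phi(\mathcal Y^n)]}\,\mathbb P_{\mu^n},
$$
which is allowed by (2.2). For every bounded continuous path functional $g$, we obtain
$$
\mathbb E\big[\Phi(\mathcal Y)\,g\big(\mathcal M_{s+\cdot}(H)-\mathcal M_s(H)\big)\big]=\mathbb E[\Phi(\mathcal Y)]\;\mathbb E[g(B)].
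$$
So the increments of $\mathcal M(H)$ after time $s$ have the law of $B$ and are independent of $(\mathcal Y_u)_{u\le s}$. By its definition, $\mathcal M(H)$ is adapted to the completed filtration of $\mathcal Y$. This proves (iii), and with it Theorem 2.2.

If $\gamma>1/2$, then $\kappa=0$, and (iii) is the Ornstein–Uhlenbeck martingale problem. Its diffusion coefficient is nonnegative by Lemma 5.1. A continuous solution of this problem is determined in law by its initial law [HS, W]. All limit points therefore coincide, which proves Theorem 2.1. ∎

## 4. Proof of the Boltzmann–Gibbs principle

**Lemma 4.1.** *Suppose that $\|f_\ell\|_4\le K/(1+\ell)$ for all $\ell\ge0$. Then, for $h\in\ell^1(\mathbb Z)$,*
$$
N(\ell):=\Big\|\sum_xh(x)\tau_x(f-f_\ell)\Big\|_{-1}\le CK\frac{\sqrt\ell}n\,|h|_2 ,
$$
*where $C$ depends only on the constant in (G).*

*Proof.* Let $\ell\ge1$ and $r=f_{\lfloor\ell/2\rfloor}-f_\ell$. Then $E[r\mid\mathcal F_\ell]=0$ and $\|r\|_4\le3K/\ell$.

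Let $D_x(\phi)$ be the part of $D(\phi)$ coming from the bonds inside $x+\Lambda_\ell$. By (G) and the Cauchy–Schwarz inequality,
$$
|E[r\phi]|=\big|E[\operatorname{Cov}(r,\phi\mid\mathcal F_\ell)]\big|\le E[r^2W_\ell]^{1/2}D_0(\phi)^{1/2}\le CK\,D_0(\phi)^{1/2}.
$$
Each bond lies in $2\ell$ translates of $\Lambda_\ell$. So, by translation invariance,
$$
\Big|E\Big[\phi\sum_xh(x)\tau_xr\Big]\Big|\le CK\sum_x|h(x)|D_x(\phi)^{1/2}\le CK|h|_2\sqrt{2\ell D(\phi)}.
$$
Thus $N(\ell)\le N(\lfloor\ell/2\rfloor)+A\sqrt\ell$, with $A=CK|h|_2/n$. Since $N(0)=0$, induction gives $N(\ell)\le4A\sqrt\ell$. ∎

*Proof of Theorem 3.3.* By (EE), (D2) and (IM2), the functions $f^n$ satisfy the hypothesis of Lemma 4.1 with a common $K$. For $\ell<\ell_0$ one just uses $\|f^n_\ell\|_4\le\|f^n\|_4$.

For (a), take $\ell=n$ in the lemma, and note that $\|\sum_xh(x)\tau_xf^n_n\|_2\le K|h|_1/n$.

For (b), take $\ell=\lfloor\varepsilon n\rfloor$. The lemma replaces $f^n$ by $f^n_\ell$ at a cost of at most $C\sqrt\varepsilon$. We estimate what remains in $L^2(\nu)$.

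We have $\nabla^nH_s(x/n)=n\int_{x/n}^{(x+1)/n}H_s'(y)\,dy$ and $\int H_s'=0$. Hence, for any constant $m$,
$$
\sum_x\nabla^nH_s(x/n)\tau_xf^n_\ell-\frac\beta2Q^\varepsilon_{H_s}(Y^n)=\int H_s'(y)\Big[n\tau_{\lfloor ny\rfloor}f_\ell^n+m-\frac\beta2Y^n\big(G_\varepsilon(\cdot-y)\big)^2\Big]dy.
$$
By translation invariance, it is enough to bound the bracket for $0\le y<1/n$. Choose $m=\frac n2\varphi''_{f^n}E[(\bar\eta^{(\ell)})^2]$. Since $\sqrt n\,\bar\eta^{(\ell)}=\frac{2\varepsilon n}{2\ell+1}Y^n(\iota_\varepsilon)$, conditions (EE) and (IM2) give
$$
nf^n_\ell+m=\tfrac\beta2Y^n(\iota_\varepsilon)^2+o(1)\quad\text{in }L^2(\nu).
$$
By (3.1), $Y^n(G_\varepsilon(\cdot-y))^2=Y^n(G_\varepsilon)^2+o(1)$ in $L^2(\nu)$, uniformly for these $y$. Finally,
$$
\|Y^n(\iota_\varepsilon)^2-Y^n(G_\varepsilon)^2\|_2\le\|Y^n(\iota_\varepsilon-G_\varepsilon)\|_4\,\|Y^n(\iota_\varepsilon+G_\varepsilon)\|_4 .
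$$
For fixed $\varepsilon$, the two variables on the right are bounded in $L^8(\nu)$ and are asymptotically Gaussian. Their fourth moments therefore converge. By (IM2), the limit of the product is at most
$$
C\|\iota_\varepsilon-G_\varepsilon\|_{L^2}\|\iota_\varepsilon+G_\varepsilon\|_{L^2}\le C\omega_\varepsilon.
$$
Integrating against $|H_s'|$ completes the proof. ∎

For completeness we include the standard forward–backward martingale proof of the maximal inequality [CLO, KLO].

*Proof of Lemma 3.2.* Both sides are continuous in $r$ for the norm $\sup_s\|r_s\|_2$. Since $\mathscr D$ is a core for $S_n$, the set $(T^{-1}-S_n)\mathscr D$ is dense in $L^2(\nu)$. We may therefore suppose that $r_s=(T^{-1}-S_n)u_s$ for a step function $u:[0,T]\to\mathscr D$.

Put $\delta=\sup_s\|r_s\|_{-1}$. Testing $r_s$ against $u_s$ gives
$$
T^{-1}\|u_s\|_2^2+n^2D(u_s)\le\delta^2.
$$
On each interval where $u$ is constant, take the Dynkin martingale of $u$, and concatenate these into a martingale $U$. Do the same for the reversed process, whose generator is $L_n^*$, to obtain $\widehat U$. Then
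$$
\mathbb E_\nu U_T^2=\mathbb E_\nu\widehat U_T^2=2\int_0^Tn^2D(u_s)\,ds\le2T\delta^2.
$$
When the forward and backward increments are added, the boundary terms cancel. This leaves
$$
\int_0^tr_s(\eta^n_s)\,ds=\frac1T\int_0^tu_s(\eta_s^n)\,ds+\frac12\big(U_t+\widehat U_T-\widehat U_{T-t}\big).
$$
By Doob's inequality, the supremum over $t$ has $L^2$ norm at most $(1+\frac52\sqrt2)\sqrt T\delta\le5\sqrt T\delta$. ∎

**Remark 4.2.** Lemmas 3.2 and 4.1, together with (EE), also give the quantitative second-order principle of [GJS, Theorem 3.2], with a supremum in time. For $f$ as in (EE) and $\ell\ge\ell_0$, let $g$ be $f$ minus the centered quadratic term appearing there. Then
$$
\mathbb E_\nu\sup_{t\le T}\Big(\int_0^t\sum_xh(x)\tau_xg(\eta^n_s)\,ds\Big)^2\le C(\ell_0)\|f\|_5^2\Big(\frac{T\ell}{n^2}|h|_2^2+\frac{T^2}{\ell^{2+\alpha_0}}|h|_1^2\Big).
$$

## 5. The degenerate case

This section is used only to obtain (ii) when $\varphi_b''=0$, and to fix the sign of the diffusion coefficient.

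**Lemma 5.1.** *For each $n$, $\varphi'_{c^n}>0$. Moreover, there is a local $f\in L^5(\nu)$ with $\varphi_f=\varphi_f'=0$ and $\varphi_f''\ne0$.*

*Proof.* Fix $n$ and omit it from the notation. Tilting multiplies the conditional law in a box by a function of the number of particles in the box. So (R2) holds for every $\nu_z$. Together with (R1), it gives
$$
E_{\nu_z}[(c_x-c_{x+1})\eta(0)]=-E_{\nu_z}[b_x^R\nabla_{x,x+1}\eta(0)]=E_{\nu_z}[b_0^R]\,(1_{x=0}-1_{x=-1}).
$$
Thus $\operatorname{Cov}_{\nu_z}(c_x,\eta(0))$ is constant on $x\geq1$ and on $x\le-1$. By (D1), the conditional mean of $\eta(0)$ given the sites outside $\Lambda_\ell$ tends to $z$ in $L^2(\nu_z)$. Both constants are therefore zero, and
$$
\operatorname{Cov}_{\nu_z}(c_x,\eta(0))=E_{\nu_z}[b_0^R]\,1_{x=0}.
\tag{5.1}
$$
By (2.1), $\varphi_c'=\lambda'(\rho)E[b_0^R]$.

Both factors are positive. For $f=\eta(0)$, the left side of (2.1) equals $1$. Since $\lambda$ is increasing, this shows that $\lambda'(\rho)>0$ and that $\eta(0)$ is not almost surely constant.

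Suppose next that $E[b_0^R]=0$, and let $g=\eta(1)-\eta(0)$. Then (G) gives $g=g_\ell$ for every $\ell$. Since $\varphi_g(z)\equiv0$, (EE) forces $g=0$. By mixing, $\eta(0)$ would be constant, a contradiction.

Finally, take $f=\bar\eta(0)(c_1-\varphi_c(\rho))$. By (5.1),
$$
\varphi_f(z)=(z-\rho)(\varphi_c(z)-\varphi_c(\rho)).
$$
Hence $\varphi_f=\varphi'_f=0$ and $\varphi_f''=2\varphi_c'>0$. ∎
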